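\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\lf}{\mathfrak{l}}
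\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Jf}{\mathfrak{J}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\Dr}{\mathrm{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Higher Green's Function and Modular Symbols]{Average CM-values of Higher Green's Function via Modular Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's theorem on the algebraicity and factorization of averaged CM-values of the higher Green's function $G_k$ for even $k$. The value is a period of a holomorphic series that is modular up to rational functions, and the Eichler--Shimura theorem turns this period into a finite sum of elementary integrals. No theta lift is used. The proof gives a closed formula for the algebraic number, with a denominator that depends only on $k$.
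\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma := \SL_2(\Zb)$ act on the upper half-plane $\Hb$. By the theory of complex multiplication, the values of the Green's function $\log|j(z_1)-j(z_2)|^2$ at CM points are logarithms of algebraic numbers. Gross and Zagier \cite{GZ85} factored the product of these numbers over all CM points of two coprime fundamental discriminants.

They expected similar behavior from the \emph{higher Green's functions}. For integers $k\ge 2$ and $m\ge 1$, the $m$-th Hecke translate of the higher Green's function $G_k = G_k^1$ is
\begin{equation}\label{eq:Gkm}
G_k^m(z_1,z_2) := -2\sum_{\substack{\gamma\in M_2(\Zb)/\pm1\\ \det\gamma=m}} Q_{k-1}\left(1+\frac{|z_1-\gamma z_2|^2}{2\im(z_1)\im(\gamma z_2)}\right),
\end{equation}
where $Q_{k-1}(t) := \int_0^\infty (t+\sqrt{t^2-1}\cosh v)^{-k}dv$. For a weakly holomorphic form $f=\sum_m c_f(m)e^{2\pi i mz}\in M^!_{2-2k}$ on $\Gamma$, put
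$$
G_{k,f} := \sum_{m\ge1} c_f(-m)\,m^{k-1}G_k^m .
$$

\begin{conj}[\cite{GZ86}]\label{conj:GZ}
Suppose $f$ has rational coefficients. At a pair of CM points of discriminants $d_1,d_2$ off the singularity of $G_{k,f}$, the value of $(d_1d_2)^{(k-1)/2}G_{k,f}$ is the logarithm of an algebraic number.
\end{conj}

We are concerned with the average of these values. Fix coprime fundamental discriminants $d_1,d_2<0$. Let $Z(d_j)\subset\Gamma\backslash\Hb$ be the set of CM points of discriminant $d_j$, and $w_j$ the number of units in $K_j := \Qb(\sqrt{d_j})$. Put $\Delta := d_1d_2$, $F := \Qb(\sqrt\Delta)\subset\Rb$ and $K := K_1K_2\subset \Cb$. We write $'$ for the conjugation of $F$ and $\chi$ for the genus character attached to $K/F$, and define
$$
Z_\chi := \frac{4}{w_1w_2}\sum_{z_1\in Z(d_1),\ z_2\in Z(d_2)}(z_1,z_2).
$$
For odd $k$, Gross, Kohnen and Zagier \cite{GKZ87} evaluated $G_{k,f}(Z_\chi)$ in terms of logarithms of rational primes. For even $k$ the answer lives in $F$, and it was found by Li \cite{Li22}. To state it, define
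\begin{gather*}
\Lambda_m := \{\mu\in\Oc_F:\mu-\mu'=m\sqrt\Delta\},\qquad
\Sr_m := \{\mu\in\Lambda_m:\mu>0>\mu'\},\\
C_k(\mu,m) := (m\sqrt\Delta)^{k-1}P_{k-1}\left(\frac{\tr\mu}{m\sqrt\Delta}\right),\qquad
I^-_\chi(\mu) := \prod_{\bfrak\mid(\mu)}\left(\frac{\bfrak}{\bfrak'}\right)^{\chi(\bfrak)} .
\end{gather*}
Here $P_{k-1}$ is the Legendre polynomial, and $\bfrak$ runs through the integral ideals dividing $\mu$. The set $\Sr_m$ is finite.

\begin{thma}[Theorem \ref{thm:main}]\label{thma:main}
Let $k\ge2$ be even. There is $\kappa\in\Nb$, depending only on $k$, with the following property. For all $d_1,d_2$ as above and all $f\in M^!_{2-2k}$ with integral coefficients, the fractional ideal
\begin{equation}\label{eq:ideal}
\prod_{m\ge1}\prod_{\mu\in\Sr_m}I^-_\chi(\mu)^{\kappa\, c_f(-m)C_k(\mu,m)}
\end{equation}
has a positive generator $\alpha\in F$ such that $\kappa\cdot G_{k,f}(Z_\chi)=\Delta^{(1-k)/2}\log\alpha$.
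\end{thma}

\begin{rmk}
This is the main theorem of \cite{Li22}, except that $\kappa$ depends on $f$ and $F$ there. Li also states the result prime by prime and for rational $f$. We prove that form in Corollary \ref{cor:primes}.
\end{rmk}

Conjecture \ref{conj:GZ} itself is now a theorem of Li \cite{Li23} and Bruinier, Li and Yang \cite{BLY25}, following work of Zhang \cite{Zhang97}, Mellit \cite{Mellit08}, Viazovska \cite{Via11}, and Bruinier, Ehlen and Yang \cite{BEY21}. Brown and Fonseca \cite{BF25} gave a motivic proof of the algebraicity for $k=2$. For the factorization, the two proofs known to us are that of \cite{Li22} and its adelic generalization in \cite{BLY25}. Both construct a real-analytic substitute for an incoherent Eisenstein series by lifting the deformed theta integral of \cite{CL20}. Both then need the Fourier expansion of this lift, and a rationality theorem for a further theta lift to control an error term. Our purpose is to give a proof that needs none of this.

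The proof produces $\alpha$, including its unit part, as a finite product. For $k=2$ the result is (see Example \ref{ex:k2})
\begin{equation}\label{eq:k2}
G_2(Z_\chi)=\frac1{\sqrt\Delta}\sum_{\substack{B^2-4AC=\Delta\\A>0>C}}\chi(\af_{A,B})\,A\log\left|\frac{2A+B+\sqrt\Delta}{2A+B-\sqrt\Delta}\right|,
\end{equation}
where $\af_{A,B} := \Zb A+\Zb\frac{B+\sqrt\Delta}2$. For $(d_1,d_2)=(-4,-7)$ the sum has $14$ terms, which add up to $-8\log(8+3\sqrt7)$. As $Z_\chi=\frac12(i,\frac{-1+\sqrt{-7}}2)$, this agrees with Mellit's evaluation \cite{Mellit08} of $G_2$ at that point.

The idea is to work with the holomorphic function
\begin{equation}\label{eq:Phi}
\Phi(z) := \sum_{\substack{B^2-4AC=\Delta\\A>0}}\frac{\chi(\af_{A,B})}{(Az^2+Bz+C)^k},
\end{equation}
which transforms with weight $2k$ up to rational functions. Integrating term by term shows that $G_{k,f}(Z_\chi)$ is a period of $\Phi$, taken over a modular symbol $\xi_f$. Every cusp form has period zero over $\xi_f$, so by the Eichler--Shimura theorem a multiple of $\xi_f$ is a coboundary. The period of $\Phi$ therefore sees only its failure to be modular, and becomes a finite sum of integrals of rational functions. Each integral has an algebraic part and a logarithmic part. One cocycle identity shows that the algebraic parts cancel and also factors the logarithmic part.

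Besides genus theory and Hasse's norm theorem, the only substantial input is the Eichler--Shimura theorem, in which neither Green's functions nor quadratic fields appear. The argument does not treat odd $k$, where $\Phi$ is a cusp form and the period vanishes. Nor does it separate the individual points of $Z_\chi$.

Several ingredients have earlier sources. The series \eqref{eq:Phi} is a combination of Parson's modular integrals \cite{Parson93}, which have rational period functions in the sense of Knopp \cite{Knopp78}. Termwise computation of periods of such series goes back to Kohnen and Zagier \cite{KZ84}. L\"ageler and Schwagenscheidt \cite{LS22} applied it to Parson's series and showed that certain other periods are rational. Sign cocycles like ours appear in \cite{DIT17, DV21}, and the telescoping sums over topographs in \cite{OS24, Kal25} suggested looking for a coboundary. The count of CM points in Proposition \ref{prop:count2} is due to Gross and Zagier \cite{GZ85} for $m=1$, and in general it is a case of the Siegel--Weil formula (see \cite{BKY12}). We include a direct proof. What appears to be new is the interpretation of $G_{k,f}(Z_\chi)$ as a period of $\Phi$, and its evaluation by modular symbols.

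Section \ref{sec:prelim} recalls quadratic forms and modular symbols. Section \ref{sec:periods} evaluates the period of $\Phi$ over $\xi_f$. Section \ref{sec:green} identifies it with the CM-value and concludes the proof.

\section{Preliminary Facts}\label{sec:prelim}

From now on $k\ge2$ is even. For $\gamma=\smat abcd\in\Gamma$ and a function $g$ of weight $w$, we write $(g|\gamma)(z) := (cz+d)^{-w}g(\gamma z)$. The group $\Gamma$ is generated by $S := \smat0{-1}10$ and $T := \smat1101$.

\subsection{Real Quadratic Field}
Let $\Oc_j$ be the ring of integers of $K_j$. Since $d_1$ and $d_2$ are coprime, $\Oc_K=\Oc_1\otimes_\Zb\Oc_2$ and $K/F$ is unramified at all finite primes. By genus theory,
\begin{equation}\label{eq:chi}
\chi(\af')=\chi(\af),\qquad \chi((\theta))=\sgn(\theta\theta')\quad\text{for }\theta\in F^\times.
\end{equation}
The multiplicative function $\rho(\af) := \sum_{\bfrak\mid\af}\chi(\bfrak)$ counts the integral ideals of $K$ with relative norm $\af$. Replacing $\bfrak$ by $\af/\bfrak$ shows that $\rho(\af)=0$ if $\chi(\af)=-1$. In particular,
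\begin{equation}\label{eq:rho0}
\rho(\mu)=0\qquad\text{for all }\mu\in\Sr_m.
\end{equation}

\subsection{Quadratic Forms}
Let $\Qc$ be the set of polynomials $q=Az^2+Bz+C\in\Zb[z]$ of discriminant $\Delta$, on which $\Gamma$ acts in weight $-2$. The subset $\Qc^+$ where $A>0$ represents $\Qc/\pm1$. For $q\in\Qc$ put $\beta := (B+\sqrt\Delta)/2$ and
$$
\af_q := \Zb A+\Zb\beta,\qquad \ell_q := Az+\beta,\qquad \ell_q' := Az+\beta',\qquad u_q := \ell_q/\ell_q'.
$$
Then $Aq=\ell_q\ell_q'$, and $\af_q$ is an ideal of norm $|A|$. Every nonzero ideal of $\Oc_F$ equals $a\af_q$ for a unique $a\in\Nb$ and some $q\in\Qc^+$, which is unique up to translating $z$ by an integer.

\begin{lemma}\label{lemma:equiv}
We have $u_{-q}=1/u_q$ and $\af_{-q}=\af_q'$. For each $q\in\Qc$ and $\gamma\in\Gamma$, there is $\theta\in F^\times$ such that
$$
u_q(\gamma z)=\frac{\theta}{\theta'}\,u_{q|\gamma}(z),\qquad \af_q=\theta\,\af_{q|\gamma}.
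$$
\end{lemma}

\begin{proof}
The first claim holds because $\ell_{-q}=-\ell_q'$. The zero of $\ell_q$ is the root of $q$ at which $dq/dz=-\sqrt\Delta$, and this description is compatible with the action of $\Gamma$. Hence $(cz+d)\ell_q(\gamma z)=\theta\,\ell_{q|\gamma}(z)$ for some $\theta\in F^\times$. Dividing this by its conjugate gives the first formula. The two coefficients of the left side form a basis of $\af_q$, which gives the second.
\end{proof}

For a cusp $r\in\Pb^1(\Qb)$, define $\epsilon_q(r) := \chi(\af_q)\sgn u_q(r)$. Lemma \ref{lemma:equiv} and \eqref{eq:chi} imply
\begin{equation}\label{eq:eps}
\epsilon_{-q}(r)=\epsilon_q(r),\qquad \epsilon_{q|\gamma}(r)=\epsilon_q(\gamma r).
\end{equation}
Let $\Qc(r) := \{q\in\Qc^+:q(r)<0\}$ for $r\in\Qb$, and $\Qc(\infty) := \emptyset$. These sets are finite, since for $r=b/d$ and $q\in\Qc(r)$ we have $d^2\Delta=(2Ab+Bd)^2+4A\,|d^2q(r)|$ with $d^2q(r)$ a nonzero integer. As $u_q(\infty)=1$, every $q\in\Qc^+$ satisfies
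\begin{equation}\label{eq:jump}
\frac{\epsilon_q(\infty)-\epsilon_q(r)}2=
\begin{cases}\chi(\af_q),&q\in\Qc(r),\\0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Modular Symbols}
Let $V\subset\Zb[z]$ consist of the polynomials of degree at most $2k-2$, with $\Gamma$ acting in weight $2-2k$. The group $\Bb := V\otimes\Zb[\Pb^1(\Qb)]$ is generated by elements $p[r]$, and $\Gamma$ acts on it by $(p[r])|\gamma := (p|\gamma)[\gamma^{-1}r]$. Let $\Mb\subset\Bb$ be the submodule generated by the symbols
$$
p\{r,s\} := p[s]-p[r].
$$
We denote coinvariants by a subscript $\Gamma$. By Manin's continued fraction trick \cite{Manin72}, the symbols $p\{0,\infty\}$ generate $\Mb_\Gamma$. So $\Mb_\Gamma$ is finitely generated, and we let $\kappa_k$ be the exponent of its torsion subgroup.

Call a holomorphic function $g$ on $\Hb$ \emph{admissible} if in weight $2k$ every $g|\gamma$ is $O(y^{-2k})$ as $y=\im z\to\infty$, uniformly in vertical strips. Cusp forms in $S_{2k}$ are admissible, and so is $q^{-k}$ for $q\in\Qc$. For admissible $g$, the integrals along geodesics
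$$
\langle g,p\{r,s\}\rangle := \int_r^s g(z)p(z)\,dz
$$
converge. By Cauchy's theorem they define a homomorphism $\langle g,\cdot\rangle:\Mb\to\Cb$, and $\langle g|\gamma,x|\gamma\rangle=\langle g,x\rangle$.

We use the Eichler--Shimura theorem in the following form, due to Shokurov \cite{Sho81} (see \cite[\S1.5]{Merel94} or \cite[\S8.5]{Stein07}).

\begin{thm}\label{thm:ES}
Suppose $x\in\Mb$ vanishes in $\Bb_\Gamma\otimes\Qb$, and $\langle g,x\rangle=0$ for all $g\in S_{2k}$. Then $x$ vanishes in $\Mb_\Gamma\otimes\Qb$.
\end{thm}

\begin{rmk}
The cited statement is that cuspidal modular symbols pair perfectly with $S_{2k}\oplus\overline{S_{2k}}$. Since $x$ has real coefficients, its pairing with $\overline g$ is $\overline{\langle g,x\rangle}$.
\end{rmk}

Let $\Dr_m$ be the set of pairs of integers $(b,d)$ with $d\mid m$ and $0\le b<d$. For such a pair we always write $r := b/d$ and $p_r := (mz-mr)^{k-1}\in V$. Define
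$$
\xi_m := \sum_{(b,d)\in\Dr_m}p_r\{r,\infty\},\qquad \xi_f := \sum_{m\ge1}c_f(-m)\,\xi_m .
$$

\begin{prop}\label{prop:xi}
Suppose $f\in M^!_{2-2k}$ has $c_f(-m)\in\Zb$ for all $m\ge1$. Then for $\kappa=\kappa_k$ there are $\sigma,\tau\in\Mb$ such that
\begin{equation}\label{eq:cobound}
\kappa\,\xi_f=(\sigma-\sigma|S)+(\tau-\tau|T).
\end{equation}
\end{prop}

\begin{proof}
If $\deg p<2k-2$, then $p=\tilde p|T-\tilde p$ for some $\tilde p\in V\otimes\Qb$, so $p[\infty]$ vanishes in $\Bb_\Gamma\otimes\Qb$. Moving $r$ to $\infty$ shows the same for $p[r]$ when $p(r)=0$. As $0<k-1<2k-2$, each $\xi_m$ vanishes in $\Bb_\Gamma\otimes\Qb$.

Let $g=\sum_n a_g(n)e^{2\pi inz}\in S_{2k}$ be a normalized Hecke eigenform. Substituting $z\mapsto r+mz/d^2$ in the term $(b,d)$ gives
$$
\langle g,\xi_m\rangle=\int_0^{i\infty}m^{2k-1}\sum_{(b,d)\in\Dr_m}d^{-2k}g\left(\frac{(m/d)z+b}d\right)z^{k-1}dz=a_g(m)\int_0^{i\infty}g(z)z^{k-1}dz .
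$$
The sum $\sum_{m\ge1}c_f(-m)a_g(m)$ is the constant term of $fg\in M_2^!$, which is zero by the residue theorem. So $\langle g,\xi_f\rangle=0$. The eigenforms span $S_{2k}$, so Theorem \ref{thm:ES} shows that $\xi_f$ is torsion in $\Mb_\Gamma$. This proves \eqref{eq:cobound}, because $S$ and $T$ generate $\Gamma$.
\end{proof}

\section{Periods of a Modular Integral}\label{sec:periods}

\subsection{Parson's Series}
Since $k$ is even, we can write \eqref{eq:Phi} as $\Phi=\sum_{q\in\Qc/\pm1}\epsilon_q(\infty)q^{-k}$.

\begin{lemma}\label{lemma:Phi}
The series $\Phi$ converges absolutely to an admissible function. For $\gamma\in\Gamma$ and $x\in\Mb$, we have
\begin{equation}\label{eq:Phicob}
\langle\Phi,x-x|\gamma\rangle=2\sum_{q\in\Qc(\gamma\infty)}\chi(\af_q)\langle q^{-k},x\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The roots of $q\in\Qc^+$ are real, so the Cauchy--Schwarz inequality gives
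$$
\sum_{n\in\Zb}|q(z+n)|^{-k}\le A^{-k}\sup_{t\in\Rb}\sum_{n\in\Zb}|t+n+iy|^{-2k}\ll_k A^{-k}(y^{-2k}+y^{1-2k}).
$$
The sum of $A^{-k}$ over $\Qc^+$ modulo translation is at most $\zeta_F(k)$. Hence $\Phi$ is holomorphic and $1$-periodic, and it tends to $0$ as $y\to\infty$. It therefore decays exponentially. By \eqref{eq:eps} we have $\Phi|\gamma^{-1}=\sum_{q\in\Qc/\pm1}\epsilon_q(\gamma\infty)q^{-k}$, and \eqref{eq:jump} gives
$$
\Phi-\Phi|\gamma^{-1}=2\sum_{q\in\Qc(\gamma\infty)}\chi(\af_q)q^{-k}.
$$
This finite sum is $O(y^{-2k})$, so $\Phi$ is admissible. Pairing with $x$ gives \eqref{eq:Phicob}.
\end{proof}

\subsection{Periods of a Single Form}
Fix $q\in\Qc$ and use $u=u_q$ as a coordinate. From $\sqrt\Delta=\ell_q-\ell_q'$ and $A\sqrt\Delta\,z=\beta\ell_q'-\beta'\ell_q$, we obtain $du/u=-\sqrt\Delta\,dz/q$ and
\begin{equation}\label{eq:three}
\frac\Delta q=Au-2A+\frac Au,\qquad
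\frac{\Delta z}q=-\beta'u+B-\frac\beta u,\qquad
\frac{\Delta z^2}q=\frac{\beta'^2}Au-2C+\frac{\beta^2}{Au}.
\end{equation}
Each monomial in $V$ is a product of $k-1$ factors from $\{1,z,z^2\}$. So every $p\in V$ has an expansion
\begin{equation}\label{eq:laurent}
\Delta^{k-1}\,p/q^{k-1}=\sum_{|j|<k}n_ju^j,\qquad n_j=n_j(p,q)\in F.
\end{equation}
Moreover $n_0\in\Zb$. Indeed, in \eqref{eq:three} the coefficients of $u$ lie in $\af_q'/\af_q$, those of $u^{-1}$ lie in $\af_q/\af_q'$, and the constant terms are integers. Thus $n_0\in\Oc_F$. Also $n_0'=n_0$, since conjugation inverts $u$.

Define homomorphisms from $\Bb$ to $F$, to $F^\times$, and to the group of fractional ideals of $F$ by
$$
R_q(p[r]) := \sum_{j\ne0}\frac{n_j}j\,u_q(r)^j,\qquad
U_q(p[r]) := u_q(r)^{n_0},\qquad
I_q(p[r]) := \left(u_q(r)\frac{\af_q'}{\af_q}\right)^{n_0}.
$$
We call a family $(h_q)_{q\in\Qc}$ of homomorphisms from $\Bb$ to an abelian group \emph{invariant} if $h_{-q}=h_q$ and $h_{q|\gamma}(x|\gamma)=h_q(x)$ for all $q$, $\gamma$ and $x$.

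\begin{lemma}\label{lemma:single}
The families $(R_q)$ and $(I_q)$ are invariant. For $x\in\Mb$, the number $U_q(x)$ generates $I_q(x)$, and
\begin{equation}\label{eq:single}
\re\,\langle q^{-k},x\rangle=-\Delta^{1/2-k}\big(R_q(x)+\log|U_q(x)|\big).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemma:equiv}. Replacing $q$ by $-q$ inverts $u_q$ and $\af_q'/\af_q$, and it sends $n_j$ to $-n_{-j}$ because $k-1$ is odd. Replacing $(p,q,r)$ by $(p|\gamma,q|\gamma,\gamma^{-1}r)$ divides $u_q(r)$ by $\theta/\theta'$, multiplies $\af_q'/\af_q$ by $\theta/\theta'$, and multiplies $n_j$ by $(\theta/\theta')^j$. This proves the invariance. In $I_q(p\{r,s\})$ the powers of $\af_q'/\af_q$ cancel, which proves the second claim. Finally, \eqref{eq:single} follows by integrating $p\,q^{-k}dz=-\Delta^{1/2-k}\sum_jn_ju^{j-1}du$.
\end{proof}

The next lemma is the algebraic counterpart of \eqref{eq:Phicob}.

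\begin{lemma}\label{lemma:cocycle}
For an invariant family $(h_q)$, define a homomorphism $H$ on $\Bb$ by $H(p[r]) := \sum_{q\in\Qc(r)}\chi(\af_q)h_q(p[r])$. Then for all $\gamma\in\Gamma$ and $x\in\Bb$,
$$
H(x-x|\gamma)=\sum_{q\in\Qc(\gamma\infty)}\chi(\af_q)h_q(x).
$$
\end{lemma}

\begin{proof}
We may take $x=p[r]$. By \eqref{eq:jump}, \eqref{eq:eps} and invariance,
$$
H(x)=\sum_{q\in\Qc/\pm1}\frac{\epsilon_q(\infty)-\epsilon_q(r)}2h_q(x),\qquad
H(x|\gamma)=\sum_{q\in\Qc/\pm1}\frac{\epsilon_q(\gamma\infty)-\epsilon_q(r)}2h_q(x),
$$
where we replaced $q$ by $q|\gamma$ in the second sum. Subtract and apply \eqref{eq:jump} again.
\end{proof}

\subsection{Counting Result I}
The terms that arise from $\xi_m$ are indexed by divisors of elements of $\Lambda_m$.

\begin{lemma}\label{lemma:count1}
The map $(q,b,d)\mapsto(\mu,\bfrak) := (m\,\ell_q(r),\frac md\af_q)$ is a bijection from $\Qc^+\times\Dr_m$ to the set of pairs $(\mu,\bfrak)$ with $\mu\in\Lambda_m$ and $\bfrak\mid(\mu)$. We have $\chi(\bfrak)=\chi(\af_q)$, and $q\in\Qc(r)$ if and only if $\mu\in\Sr_m$.
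\end{lemma}

\begin{proof}
With $a=m/d$ we have $\mu=a(bA+d\beta)\in\bfrak\cap\Lambda_m$. Conversely, given $(\mu,\bfrak)$, write $\bfrak=a\af_q$ with $a\in\Nb$ and $q\in\Qc^+$. Then $\mu=a(bA+d\beta)$ with $b,d\in\Zb$, and $\mu\in\Lambda_m$ means that $ad=m$. Replacing $q(z)$ by $q(z+n)$ changes $b$ to $b-nd$, so exactly one choice of $q$ has $0\le b<d$. The last claims follow from \eqref{eq:chi} and $\mu\mu'=m^2Aq(r)$.
\end{proof}

\subsection{Evaluation of the Period}

\begin{prop}\label{prop:period}
Suppose \eqref{eq:cobound} holds with $\kappa\in\Nb$ and $\sigma,\tau\in\Mb$, and put
\begin{equation}\label{eq:alpha}
\alpha := \prod_{q\in\Qc(0)}|U_q(\sigma)|^{\chi(\af_q)}\in F.
\end{equation}
Then $\alpha$ generates the ideal \eqref{eq:ideal}, and $\kappa\re\,\langle\Phi,\xi_f\rangle=-2\Delta^{1/2-k}\log\alpha$.
\end{prop}

\begin{proof}
Let $H_R$ and $H_I$ be the homomorphisms that Lemma \ref{lemma:cocycle} attaches to $(R_q)$ and $(I_q)$. Since $S\infty=0$ and $\Qc(T\infty)$ is empty, applying Lemmas \ref{lemma:Phi}, \ref{lemma:single} and \ref{lemma:cocycle} to \eqref{eq:cobound} gives
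\begin{equation}\label{eq:reduce}
\kappa\re\,\langle\Phi,\xi_f\rangle=-2\Delta^{1/2-k}\big(\kappa H_R(\xi_f)+\log\alpha\big),\qquad (\alpha)=H_I(\xi_f)^\kappa .
\end{equation}
It remains to compute $H_R(\xi_m)$ and $H_I(\xi_m)$. As $\Qc(\infty)$ is empty, any $H$ as in Lemma \ref{lemma:cocycle} satisfies
$$
H(\xi_m)=-\sum_{(b,d)\in\Dr_m}\sum_{q\in\Qc(r)}\chi(\af_q)h_q(p_r[r]).
$$
By Lemma \ref{lemma:count1}, this is a sum over $\mu\in\Sr_m$ and $\bfrak\mid(\mu)$. We have $u_q(r)=\mu/\mu'$, and by \eqref{eq:three} the expansion \eqref{eq:laurent} for $p=p_r$ is
$$
\sum_jn_ju^j=\big((\mu-\mu'u)(1-u^{-1})\big)^{k-1}.
$$
Thus $R_q(p_r[r])$ depends only on $\mu$. The sum over $\bfrak$ then produces the factor $\rho(\mu)$, and $H_R(\xi_m)=0$ by \eqref{eq:rho0}.

Next, the formula $P_n(t)=2^{-n}\sum_j\binom nj^2(t+1)^{n-j}(t-1)^j$ gives
$$
n_0=\sum_{j=0}^{k-1}\binom{k-1}j^2\mu^{k-1-j}\mu'^j=C_k(\mu,m).
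$$
Using \eqref{eq:rho0} once more to remove the powers of $\mu/\mu'$, we get
$$
H_I(\xi_m)=\prod_{\mu\in\Sr_m}\prod_{\bfrak\mid(\mu)}\left(\frac{\mu}{\mu'}\frac{\bfrak'}{\bfrak}\right)^{-\chi(\bfrak)C_k(\mu,m)}=\prod_{\mu\in\Sr_m}I^-_\chi(\mu)^{C_k(\mu,m)}.
$$
Substituting both results into \eqref{eq:reduce} proves the proposition.
\end{proof}

\section{Higher Green's Function}\label{sec:green}

\subsection{Counting Result II}
Since $K_1\ne K_2$, the cycle $Z_\chi$ avoids the singularity of every $G_k^m$. We write $\mu\gg0$ if $\mu$ is totally positive.

\begin{prop}\label{prop:count2}
For every $m\ge1$,
\begin{equation}\label{eq:count2}
G_k^m(Z_\chi)=-2\sum_{\mu\in\Lambda_m,\ \mu\gg0}\rho(\mu)\,Q_{k-1}\left(\frac{\tr\mu}{m\sqrt\Delta}\right).
\end{equation}
\end{prop}

\begin{proof}
Fix representatives $z_j\in\Hb$ of the points of $Z(d_j)$, and put $y_j := \im z_j$. The lattices $\cf_j := \Zb+\Zb z_j$ represent each ideal class of $K_j$ once, and $\Nm\cf_j=2y_j/\sqrt{|d_j|}$. The map
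$$
\gamma=\smat abcd\longmapsto x := (cz_2+d)z_1-(az_2+b)
$$
identifies $M_2(\Zb)$ with the fractional $\Oc_K$-ideal $\cf_1\cf_2=\cf_1\otimes_\Zb\cf_2$. For $x\ne0$, the number
$$
\nu(x) := \frac{x\overline x}{\Nm\cf_1\Nm\cf_2}=\frac{\sqrt\Delta\,|x|^2}{4y_1y_2}
$$
is a totally positive generator of the relative norm of the integral ideal $x(\cf_1\cf_2)^{-1}$. Its conjugate is obtained by replacing $z_1$ by $\overline{z_1}$ in $x$, and expanding gives
\begin{equation}\label{eq:det}
\nu(x)'-\nu(x)=\sqrt\Delta\,\det\gamma .
\end{equation}
So $\det\gamma=m$ if and only if $\nu(x)'\in\Lambda_m$. In that case the argument of $Q_{k-1}$ in \eqref{eq:Gkm} is $1+2\nu(x)/(m\sqrt\Delta)=\tr\nu(x)/(m\sqrt\Delta)$.

Since $\rho(\nu)=\rho(\nu')$, it is enough to prove the following claim. Let $\nu\in\Oc_F$ be totally positive, and let $\Cf\subset\Oc_K$ be an ideal of relative norm $(\nu)$. Then exactly $w_1w_2/2$ triples $(\cf_1,\cf_2,x)$ satisfy $\nu(x)=\nu$ and $x(\cf_1\cf_2)^{-1}=\Cf$.

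We first find one triple. As $K/F$ is unramified at the finite primes, $\nu$ is a local norm everywhere. By Hasse's norm theorem, $\nu=x_0\overline{x_0}$ with $x_0\in K$. The ideal $x_0\Cf^{-1}$ has trivial relative norm, so it has the form $\Df/\overline\Df$. Put
$$
\ef_1 := \Nm_{K/K_1}\Df,\qquad \ef_2 := (\Nm_{K/K_2}\overline\Df)^{-1}.
$$
Complex conjugation is the product of the involutions of $K/K_1$ and $K/K_2$, so $\ef_1\ef_2=\Df/\overline\Df$. Also $\Nm\ef_1\Nm\ef_2=1$. Choose $t_j\in K_j^\times$ such that $\cf_j=t_j\ef_j$ is one of our representatives. Then $(\cf_1,\cf_2,t_1t_2x_0)$ is a triple as required.

Now let $(\cf_1,\cf_2,x)$ and $(\tilde\cf_1,\tilde\cf_2,\tilde x)$ be two such triples, and this time put $\ef_j := \tilde\cf_j/\cf_j$. Then $t := \tilde x/x$ generates $\ef_1\ef_2$, and $t\overline t\in\Qb$. After scaling each $\ef_j$ to its representative, \eqref{eq:det} shows that $t$ corresponds to an integral matrix of rank one. Such a matrix is an integral column times an integral row, so $t=t_1t_2$ with $t_j\in\ef_j$. The integral ideals $t_j\ef_j^{-1}$ have product $\Oc_K$, which forces $\ef_j=(t_j)$. Hence $\tilde\cf_j=\cf_j$ and $t\in\Oc_1^\times\Oc_2^\times$. Conversely, multiplying $x$ by an element of this group gives another such triple. The group has order $w_1w_2/2$, which proves the claim.
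\end{proof}

\subsection{The CM-value as a Period}

\begin{prop}\label{prop:Gperiod}
For every $m\ge1$, we have $\langle\Phi,\xi_m\rangle=-2\Delta^{-k/2}m^{k-1}G_k^m(Z_\chi)$.
\end{prop}

\begin{proof}
Let $(q,b,d)$ correspond to $(\mu,\bfrak)$ as in Lemma \ref{lemma:count1}, and put $\lambda := \mu/m$. Since $q(r+z/A)=(z+\lambda)(z+\lambda')/A$, we have
$$
\langle q^{-k},p_r\{r,\infty\}\rangle=m^{k-1}J(\lambda),\qquad J(\lambda) := \int_0^{i\infty}\frac{z^{k-1}\,dz}{(z+\lambda)^k(z+\lambda')^k}.
$$
Apart from the finitely many $\mu\in\Sr_m$, we have $\lambda\lambda'>0$. Then $|(iy+\lambda)(iy+\lambda')|\ge y^2+\lambda\lambda'$, so the integral of the absolute value is $O((\lambda\lambda')^{-k/2})$. Write $\mu=(n+m\sqrt\Delta)/2$. For fixed $m$ and $n\neq0$, this bound is $O(|n|^{-k})$, and $\mu$ has $O(|n|^{1/2})$ divisors. As $k\ge2$, we may integrate $\Phi$ term by term and obtain
$$
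\langle\Phi,\xi_m\rangle=m^{k-1}\sum_{\mu\in\Lambda_m}\rho(\mu)J(\mu/m).
$$
The terms with $\mu\in\Sr_m$ vanish by \eqref{eq:rho0}. For $\mu\gg0$, rotate the path to the positive real axis and substitute $z=\sqrt{\lambda\lambda'}\,e^v$. Since $(\tr\lambda)^2-4\lambda\lambda'=\Delta$, this gives
$$
J(\lambda)=\int_{-\infty}^\infty\frac{dv}{(\tr\lambda+2\sqrt{\lambda\lambda'}\cosh v)^k}=2\Delta^{-k/2}Q_{k-1}\left(\frac{\tr\mu}{m\sqrt\Delta}\right).
$$
The remaining elements of $\Lambda_m$ are the $-\mu'$ with $\mu\gg0$, and $\rho(-\mu')=\rho(\mu)$. For these, rotating to the negative real axis gives $J(-\lambda')=(-1)^kJ(\lambda)=J(\lambda)$. Comparing with \eqref{eq:count2} finishes the proof.
\end{proof}

\subsection{Main Theorems and Proofs}

\begin{thm}\label{thm:main}
Let $k\ge2$ be even, and suppose $f\in M^!_{2-2k}$ has $c_f(-m)\in\Zb$ for all $m\ge1$. Choose $\kappa\in\Nb$ and $\sigma,\tau\in\Mb$ satisfying \eqref{eq:cobound}, which is possible with $\kappa=\kappa_k$. Then for all coprime fundamental discriminants $d_1,d_2<0$, the positive number $\alpha\in F$ in \eqref{eq:alpha} generates the ideal \eqref{eq:ideal}, and
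$$
\kappa\cdot G_{k,f}(Z_\chi)=\Delta^{(1-k)/2}\log\alpha .
$$
\end{thm}

\begin{proof}
The choice is possible by Proposition \ref{prop:xi}. By Proposition \ref{prop:Gperiod}, the real number $G_{k,f}(Z_\chi)$ equals $-\frac12\Delta^{k/2}\langle\Phi,\xi_f\rangle$. Now apply Proposition \ref{prop:period}.
\end{proof}

This proves Theorem \ref{thma:main}. We also record the second form in which the result is stated in \cite{Li22}.

\begin{cor}\label{cor:primes}
Let $k\ge2$ be even, and suppose $f\in M^!_{2-2k}$ has rational coefficients. There are $\tilde\kappa\in\Nb$ and $\gamma_f\in F^\times$ such that
$$
\tilde\kappa\cdot G_{k,f}(Z_\chi)=-\Delta^{(1-k)/2}\log|\gamma_f/\gamma_f'|.
$$
For every prime $\lf\ne\lf'$ of $F$ with $\chi(\lf)=-1$, we have
$$
\frac{\ord_\lf(\gamma_f)}{\tilde\kappa}=\sum_{m\ge1}c_f(-m)\sum_{\mu\in\Sr_m}\frac{C_k(\mu,m)}2\,\rho((\mu)\lf)\,(1+\ord_\lf\mu),
$$
and $\ord_\lf(\gamma_f)=0$ for all other primes.
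\end{cor}

\begin{proof}
After scaling $f$, we are in the setting of Theorem \ref{thm:main}. Take $\tilde\kappa := 2\kappa$ and $\gamma_f := 1/\alpha$. Each $u_q(r)$ has norm $1$, so $|\gamma_f/\gamma_f'|=\alpha^{-2}$, which gives the first formula. Put
$$
\Jf := \prod_{m\ge1}\prod_{\mu\in\Sr_m}\prod_{\bfrak\mid(\mu)}\bfrak^{\chi(\bfrak)c_f(-m)C_k(\mu,m)}.
$$
The involution $\mu\mapsto-\mu'$ of $\Sr_m$ changes the sign of $C_k(\mu,m)$, so $\Jf'=\Jf^{-1}$. Hence $(\gamma_f)=(\Jf/\Jf')^{-\kappa}=\Jf^{-\tilde\kappa}$, and $\ord_\lf(\gamma_f)=0$ if $\lf=\lf'$.

For $\mu\in\Sr_m$, write $(\mu)=\lf^e\mf$ with $\lf\nmid\mf$. Then
$$
\sum_{\bfrak\mid(\mu)}\chi(\bfrak)\ord_\lf\bfrak=\rho(\mf)\sum_{j=0}^ej\,\chi(\lf)^j .
$$
Since $\chi(\mf)=-\chi(\lf)^e$, this vanishes unless $\chi(\lf)=-1$ and $e$ is odd. In that case it equals $-\frac{e+1}2\rho((\mu)\lf)$. If $\chi(\lf)=-1$ and $e$ is even, then $\rho((\mu)\lf)=0$ as well. This gives the stated valuations.
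\end{proof}

\begin{exmp}\label{ex:k2}
Let $k=2$ and $f=E_4E_6/\eta^{24}$, so that $G_{2,f}=G_2$ and $\xi_f=z\{0,\infty\}$. Take $\sigma := 1\{\infty,-1\}$. Modulo elements of the form $\tau-\tau|T$, we have
\begin{align*}
\sigma-\sigma|S&=-1\{-1,\infty\}-z^2\{0,\infty\}+z^2\{1,\infty\}\\
&\equiv\big(-1-z^2+(z+1)^2\big)\{0,\infty\}=2\xi_f .
\end{align*}
So \eqref{eq:cobound} holds with $\kappa=2$. By \eqref{eq:three}, $U_q(\sigma)=u_q(-1)^{-2A}$. After replacing $B$ by $-B$, Theorem \ref{thm:main} becomes formula \eqref{eq:k2}.
\end{exmp}

\end{document}
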